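# Over-the-Air Computation Systems with Imperfect Channel Knowledge: Optimality, Converses and Scaling Laws

Claude

*Autonomous unpublished manuscript*

## Abstract

Over-the-air computation (AirComp) requires the sensors to align their signals, but a sensor never knows its channel exactly. It is natural to ask whether block coding, extra bandwidth or a well-informed receiver can undo the resulting misalignment. We answer this question for a single-antenna system with $K$ sensors, independent Gaussian data and Gaussian channel errors. The codes are arbitrary, and the receiver knows the true channel.

Let $L$ be the number of channel uses per sum, and let $\kappa_k$ be the ratio of known to unknown channel power at sensor $k$. For fixed $L$ and large $K$, we prove that the minimum computation mean-squared error (MSE) is asymptotically $\sum_k 1/(1+\kappa_kL)$. An uncoded linear policy attains it. For equal ratios $\kappa\ge1$, the order $K/(\kappa L)$ remains optimal up to $\kappa L=K^{1-\delta}$, for any $\delta>0$. We also show that exact modulo-two sums can be computed at a rate bounded away from zero if and only if $\kappa=\Omega(K)$. Under Rayleigh fading with any fixed channel error, no code has a vanishing average computation MSE, and we give the limit in closed form.

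## I. Introduction

In AirComp, many sensors transmit at once and the multiple-access channel (MAC) adds their data. The promise is an aggregation cost that does not grow with the number of sensors.

### A. Why Does Channel Knowledge Matter?

The channel forms the desired sum only after each sensor has compensated for its own coefficient. Each sensor makes a small error in doing so, and $K$ such errors accumulate.

A linear receiver suffers from these errors as it does from noise. They are not noise, however. They are linear combinations of codewords, and the receiver may know the coefficients. A code could make them decodable, sparse or small where it matters. A limit for all codes must rule out each of these possibilities.

### B. Previous Work

With perfect channel knowledge, Liu, Zang, Li and Vucetic [1] and Cao, Zhu, Xu and Huang [2] found the best linear policy. It was proved in [1] that its MSE per sensor is $O(1/\sqrt K)$ under Rayleigh fading. For equal gains and sufficient power, Nazer and Gastpar [3], [4] used lattices to make the MSE decay exponentially in $L$, and to compute modulo sums at a rate that does not vanish with $K$.

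With imperfect knowledge, the literature mainly optimizes particular schemes [5]–[7]. The closest work is that of Chen, Zhu and Xu [6]. They derived regularized channel inversion and its error floor among linear single-use policies. The limitations of standard compute-and-forward with many users are studied in [8].

Converses for general codes exist in other settings. Khisti, Hern and Narayanan [9] treated a two-user erasure MAC by comparing statistically equivalent channel states. Davoodi and Jafar [10] proved that broadcast degrees of freedom collapse under finite-precision channel knowledge, for a fixed number of users and growing power. We know of no earlier converse that gives the many-sensor MSE under channel errors. The usual cut-set bound does not, because revealing the other sensors' data lets the receiver cancel their errors.

### C. Contributions and Paper Organization

- We determine the minimum MSE over all codes, including the leading constant, for arbitrary channel estimates (Theorem 1). The key step shows that the channel errors have nearly the entropy of Gaussian noise even at a receiver that knows them, once a negligible amount of information per sensor is disclosed.
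- By a second method, we show that the MSE decays only like $1/L$ until the bandwidth is almost large enough to serve the sensors one by one (Theorem 2).
- We find the channel accuracy needed for reliable digital computation (Theorem 3), and a necessary accuracy for the $O(1/\sqrt K)$ law of [1] (Corollary 1).

The first method draws on information-theoretic decompositions of measures [11] and on the two-replica analysis of Gaussian projections [12]. The second draws on entropic sumset calculus [13] and is related in spirit to [9].

Sec. II gives the model. Sec. III proves Theorem 1, and Sec. IV proves Theorems 2 and 3. Sec. V treats Rayleigh fading, Sec. VI gives numerical values, and Sec. VII concludes.

*Notations:* Logarithms are natural. $H$ is discrete, differential or mixed entropy, as appropriate. $C$ and $c$ are positive universal constants that may change from line to line. Products of length-$n$ sequences are coordinatewise.

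## II. System Model

Sensor $k$ holds a data block $S_k$ and sends $X_k\in\mathbb C^n$. The encoder is any privately randomized function of $S_k$ with $\mathsf E\|X_k\|^2\le nP$. The receiver observes

$$Y_t=\sum_{k=1}^K(\hat h_k+\sqrt\epsilon\,g_{k,t})X_{k,t}+Z_t,\qquad t=1,\dots,n.$$

The estimates $\hat h_k$ are known to everyone. The $g_{k,t}$ and $Z_t$ are i.i.d. $\mathcal{CN}(0,1)$ and independent of the data. The receiver knows $g$ and the sensors do not. There is no feedback.

Absorbing $\sqrt\epsilon$ into $X_k$, we work with

$$Y=\sum_k(\mu_k+g_k)X_k+Z,\qquad |\mu_k|^2=\kappa_k\triangleq\frac{|\hat h_k|^2}{\epsilon},\qquad \mathsf E\|X_k\|^2\le np,\quad p\triangleq\epsilon P.$$

Write $\Xi_k=(S_k,X_k)$ and $T_B=\sum_{k\in B}S_k$, and let $T$ be the sum over all sensors. Put

$$\ell\triangleq\log\big[3K(1+\max_k\kappa_k)(1+p)\big].$$

Thus $\ell=O(\log K)$ whenever the parameters are polynomially bounded. We consider two tasks.

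- *Analog computation.* The $S_k$ are i.i.d. $\mathcal{CN}(0,I_m)$, and $L=n/m\ge1$. The error is $\mathsf{MSE}=\frac1m\mathsf E\|\hat T-T\|^2$. Its infimum over all encoders and decoders is $\mathsf{MSE}^\star$.
- *Digital computation.* The $S_k$ are i.i.d. uniform on $\mathbb Z_q^m$. The capacity $\mathsf R_q$ is the supremum of the rates $(m/n)\log q$ at which $T$ can be decoded with vanishing error probability.

**Lemma 1.** Let $B_1,\dots,B_r$ be disjoint sets of sensors, and give them independent Gaussian noises $Z_{B_i}$ whose variances sum to at most one. Let $Y_B=\sum_{k\in B}(\mu_k+g_k)X_k+Z_B$ and $D_B=\frac1m\mathrm{mmse}(T_B\mid Y_B,g)$. Then $\mathsf{MSE}\ge\sum_iD_{B_i}$.

*Proof.* Give the receiver every $Y_{B_i}$, the remaining noise, and $\Xi_k$ for the remaining sensors. It can then form $Y$, and it faces $r$ independent estimation problems. ∎

## III. Computation-Optimal AirComp System

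### A. Benchmark Policy

Define

$$\mathsf F\triangleq\sum_{k=1}^K\frac1{1+\kappa_kL}.$$

The following policy spreads the regularized inversion of [6] over $L$ channel uses.

**Lemma 2.** A linear policy that does not use $g$ achieves $\mathsf{MSE}=\mathsf F+a^2$, where $a^2=p^{-1}\max_k(1+\kappa_kL)^{-1}$.

*Proof.* Let $Q$ consist of $m$ columns of the unitary $n\times n$ Fourier matrix. Send $X_k=b_kQS_k$ with $ab_k=\bar\mu_k/(\kappa_k+1/L)$, and output $aQ^*Y$. The power is $|b_k|^2/L\le p$. The error is

$$\sum_k\big(|a\mu_kb_k-1|^2+|ab_k|^2/L\big)+a^2=\mathsf F+a^2.\qquad∎$$

### B. Channel Errors Act as Noise

Fix any code, with $K\ge2$ and all $\kappa_k\le\kappa$. Rescale the output so that

$$Z=Z^\circ+\sum_kZ_k,$$

where the terms are independent, $Z^\circ$ has variance $1$ and each $Z_k$ has variance $K^{-2}$. The power is then at most $2p$.

We first disclose the part of each codeword that is cheap to describe. Call $V=(V_k)$ *local* if each $V_k$ is produced from $\Xi_k$ by its own independent channel. For such $V$, put

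$$x_{k,t}=X_{k,t}-\mathsf E[X_{k,t}\mid V_k],\qquad x_t=(x_{k,t})_{k\le K},\qquad s_t=1+\mathsf E\|x_t\|^2.$$

**Lemma 3.** There is a local $V$ such that

$$\sum_kI(\Xi_k;V_k)\le2n\ell\sqrt K,\tag{1}$$

and such that every random variable $\Sigma$ satisfies

$$\sum_t\frac{\mathsf E\|\mathsf E[x_t\mid V,\Sigma]\|^2}{s_t}\le\frac{I(\Xi;\Sigma\mid V)+n}{\sqrt K}.\tag{2}$$

*Proof.* Choose a local $V$ within $n/\sqrt K$ of the infimum of

$$\Phi(V)=\sum_t\log s_t+K^{-1/2}\sum_kI(\Xi_k;V_k).$$

A constant $V$ has $\Phi\le n\ell$, which gives (1).

Given $\Sigma$, define a local $V'$ by drawing $V_k'$ from the conditional law of $(V,\Sigma)$ given $\Xi_k$. The $\Xi_k$ are independent given $V$. Hence the information sum increases by

$$\sum_kI(\Xi_k;\Sigma\mid V)\le I(\Xi;\Sigma\mid V).$$

Meanwhile $s_t$ decreases by $d_t=\mathsf E\|\mathsf E[x_t\mid V,\Sigma]\|^2$, so $\log s_t$ decreases by at least $d_t/s_t$. Now (2) follows from $\Phi(V')\ge\Phi(V)-n/\sqrt K$. ∎

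Fix this $V$. The undisclosed part of the channel error, together with the noise, is

$$N_t=\sum_kg_{k,t}x_{k,t}+Z^\circ_t.$$

It has variance $s_t$. The next lemma says that knowing $g$ barely reduces its entropy.

**Lemma 4.** Suppose that $(\Xi,V,\Sigma)$ is independent of $(g,Z^\circ)$ and that $I(\Xi;\Sigma\mid V)\le8n\ell$. Then

$$H(N\mid V,\Sigma,g)\ge\sum_t\log(\pi es_t)-Cn\ell^2K^{-1/32}.$$

*Proof.* See Appendix A. ∎

This gives a cut-set bound in which the other sensors' errors cannot be cancelled.

**Proposition 1.** Partition the sensors into $u\ge2$ nonempty groups. For each group $A$, let $\Theta_A$ and $\bar\Theta_A$ be produced from $\Xi_A$ and $\Xi_{A^c}$, respectively, by independent channels. Suppose that each has mutual information at most $2n\ell$ with its input. Then

$$\frac1u\sum_AI(\Theta_A;Y\mid\bar\Theta_A,V,g)\le n\log\Big(1+\frac\kappa u\Big)+Cn\ell^2K^{-1/32}.$$

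*Proof.* Let $O_A=\sum_{k\in A}\big(\mu_k(X_k-\mathsf E[X_k\mid V_k])+Z_k\big)$. Given $(V,g)$, the output $Y$ differs from $O_A+O_{A^c}+N$ by a known vector. Also, $\Theta_A$ is conditionally independent of $(\bar\Theta_A,O_{A^c})$. With $\Sigma=(\Theta_A,\bar\Theta_A,O_A,O_{A^c})$, it follows that

$$I(\Theta_A;Y\mid\bar\Theta_A,V,g)\le I(\Theta_A;O_A+N\mid O_{A^c},\bar\Theta_A,V,g)\le H(O_A+N)-H(N\mid V,\Sigma,g).$$

The four parts of $\Sigma$ are independent given $(\Xi,V)$. Each $O$ carries at most $n\log(1+2K^2p\max_k\kappa_k)\le2n\ell$ nats about $\Xi$ given $V$. So Lemma 4 applies.

The $t$th entry of $O_A+N$ has variance at most

$$s_t+\kappa\sum_{k\in A}\mathsf E|x_{k,t}|^2+1/K.$$

Apply the Gaussian maximum-entropy bound, and average over $A$ by Jensen's inequality, using $\sum_k\mathsf E|x_{k,t}|^2\le s_t$. ∎

### C. Minimum Computation MSE

**Proposition 2.** If all $\kappa_k\le\kappa$ and $0<\eta\le1/8$, every code satisfies

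$$\mathsf{MSE}\ge(1-7\eta)\frac K{1+\kappa L}-Q_0,\qquad Q_0=\Big(\frac{CL\ell^2}{\eta^2}\Big)^{32}.$$

*Proof.* We may assume $K/(1+\kappa L)\ge Q_0$. Put $u=\lceil(1+\kappa L)/\eta\rceil$ and $w=\lfloor K/u\rfloor$, so that $w\ge2/\eta^2$. By Lemma 1 we may keep only $K'=uw\ge(1-\eta)K$ sensors. Divide them into $u$ groups of size $w$.

For this smaller system, let $\hat T=\mathsf E[T\mid Y,g]$, let $D$ be its MSE, and put $\gamma=1-D/K'$. Apply Proposition 1 with $\Theta_A$ and $\bar\Theta_A$ equal to $T_A$ and $T_{A^c}$ plus independent $\mathcal{CN}(0,I_m)$ noises. Each carries at most $m\log(1+K)\le n\ell$ nats.

For independent vectors in $\mathbb C^m$, the entropy power inequality gives

$$H\Big(\sum_{i=1}^wU_i\Big)\ge m\log w+\frac1w\sum_iH(U_i).$$

Applying it conditionally on $V$ and using (1),

$$\frac1u\sum_AH(\Theta_A\mid\bar\Theta_A,V,g)\ge m\log(\pi ew)-\frac{2n\ell}{\sqrt{K'}}.$$

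Next we estimate $\Theta_A$ from $\hat T$ and $\bar\Theta_A$. Orthogonality gives $\mathsf E\|\hat T\|^2=\mathsf E\langle\hat T,T\rangle=m\gamma K'$. Therefore, per coordinate and averaged over $A$, the vector $\hat T-\gamma T_{A^c}$ has second moment $\gamma(D+\gamma w)$ and correlation $\gamma w$ with $T_A$.

The estimator $\frac w{D+\gamma w}(\hat T-\gamma\bar\Theta_A)$ thus has average error at most $w\theta+2$, where $\theta=D/(D+\gamma w)$. Hence

$$\frac1u\sum_AH(\Theta_A\mid Y,\bar\Theta_A,V,g)\le m\log\big(\pi e(w\theta+2)\big).$$

Subtracting the two bounds and using Proposition 1,

$$\log\frac w{w\theta+2}\le\frac{\kappa L}u+CL\ell^2K^{-1/32}\le\frac{\kappa L}u+\eta^2.$$

It follows that $\theta\ge1-\kappa L/u-2\eta^2\ge1-2\eta$. Since $u\le2(1+\kappa L)/\eta$,

$$\frac{K'}D=1+u\Big(\frac1\theta-1\Big)\le1+\frac{\kappa L+2\eta^2u}{1-2\eta}\le(1+\kappa L)\frac{1+4\eta}{1-2\eta}.$$

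This proves the claim. ∎

**Theorem 1 (Minimum computation MSE).** For all $K$, all $n\ge m$, all channel estimates and all $\eta\in(0,1)$,

$$(1-\eta)\,\mathsf F-\Big(\frac{CL\ell}\eta\Big)^{65}\ \le\ \mathsf{MSE}^\star\ \le\ \mathsf F+\frac1p\max_k\frac1{1+\kappa_kL}.$$

In particular, suppose that $L$ is fixed, $\ell=O(\log K)$, $\mathsf F\ge K^\delta$ for some $\delta>0$, and $p\mathsf F\to\infty$. Then

$$\mathsf{MSE}^\star=(1+o(1))\sum_{k=1}^K\frac1{1+\kappa_kL}.$$

*Proof.* The upper bound is Lemma 2. For the lower bound, let $\eta'=\eta/8$. Sort the sensors into classes within which $1+\kappa_kL$ varies by a factor of at most $1+\eta'$. At most $\min\{K,CL\ell/\eta\}$ classes are nonempty.

Give each class noise variance $1/K$. This is equivalent to replacing $p$ by $Kp$, which at most doubles $\ell$. Apply Proposition 2 with parameter $\eta'$ to each class, and add the bounds by Lemma 1. ∎

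**Remark 1.** The converse allows the receiver to know $g$, whereas the optimal policy ignores it. In this regime, neither block coding nor perfect receiver channel knowledge improves even the leading constant.

## IV. AirComp System versus Traditional MAC System

A traditional MAC system recovers each sensor's data separately, which takes a bandwidth of nearly $K$. Theorem 1 is informative only when $L$ is at most a small power of $K$. We now cover the range in between, and also digital computation.

### A. One Signal with Two Meanings

Let $\kappa\ge\max\{1,\kappa_1,\dots,\kappa_K\}$ and $J=2\lceil\sqrt\kappa\rceil+2$. Then $(J+1)^2\le49\kappa$.

Return to unit noise variance and write $Z=\sum_k(Z_k'+Z_k'')$, with independent terms of variance $1/(2K)$. For a nonempty set $B$, define

$$U_B=\sum_{k\in B}\big(S_k,\ \mu_kX_k+Z_k',\ g_kX_k+Z_k''\big),\qquad G(B)=H(U_B\mid g).$$

The last two components of $U_B$ add up to $Y_B$, whose noise variance is $|B|/K$.

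Let $\Delta_j\ge0$ be the average of $G(B\cup\{k\})-G(B)$ over $|B|=j$ and $k\notin B$. The sum of the $\Delta_j$ telescopes. Bound $G$ of the full set by maximum entropy, and bound $G$ of a singleton from below by the entropy of its data and noise. For both tasks this gives

$$\sum_{j=1}^{K-1}\Delta_j\le n\log K+2n\log\big(K+2K^2p(1+\max_k\kappa_k)\big)\le5n\ell.\tag{3}$$

The idea is that $J$ copies of a codeword with slightly large gains give the same signal as $J+1$ copies with slightly small gains. The two situations correspond to different sums.

**Lemma 5.** Let $1\le j\le j_1\triangleq\lfloor(K-1)/(J+1)\rfloor$, and let $B$ be a uniformly random set of $(J+1)j$ sensors. Let $S^{(v)}$ be a sum of $v$ independent data blocks. Then

$$H(S^{(v)})\le\mathsf E_B\,H(T_B\mid Y_B,g)+2v(J+1)\Delta_j.$$

*Proof.* See Appendix B. ∎

### B. Analog Computation

**Theorem 2 (Bandwidth law).** If $K\ge C\kappa L\ell$, then

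$$\mathsf{MSE}^\star\ge c\,\frac K{\kappa L}\cdot\frac{\log\big(K/(\kappa L\ell)\big)}\ell.$$

In particular, suppose that all $\kappa_k=\kappa\ge1$, $Kp\ge1$, $\ell=O(\log K)$, and $\kappa L\le K^{1-\delta}$ for a fixed $\delta>0$. Then $\mathsf{MSE}^\star=\Theta\big(K/(\kappa L)\big)$.

*Proof.* Put $j_0=\lceil10(J+1)L\ell\rceil$ and $r=\log(j_1/j_0)$. For $C$ large enough,

$$r\ge\tfrac12\log\frac K{\kappa L\ell}\ge1.$$

Since $\sum_{j=j_0}^{j_1}1/j\ge r$, inequality (3) gives some $j\in[j_0,j_1]$ with $\Delta_j\le5n\ell/(jr)$. Take

$$v=\Big\lfloor\frac{jr}{10(J+1)L\ell}\Big\rfloor\ge1,$$

so that $2v(J+1)\Delta_j\le m$.

We have $H(S^{(v)})=m\log(\pi ev)$ and $H(T_B\mid Y_B,g)\le m\log(\pi eD_B)$. Lemma 5 and Jensen's inequality therefore give $\mathsf E_BD_B\ge v/e$.

Apply Lemma 1 to as many random disjoint sets of size $(J+1)j$ as will fit:

$$\mathsf{MSE}\ge\Big\lfloor\frac K{(J+1)j}\Big\rfloor\frac ve\ge\frac{Kr}{40e(J+1)^2L\ell}.$$

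This proves the lower bound. The matching upper bound is Lemma 2. ∎

### C. Digital Computation

**Theorem 3 (Computation capacity).** For all $q\ge2$ and $K\ge2$,

$$\mathsf R_q\le\min\Big\{\frac{980\,\kappa\ell}K,\ \ \log\Big(1+\frac\kappa K\Big)+C\ell^2K^{-1/32}\Big\}.$$

If all $\kappa_k=\kappa\ge1$ and $Kp\ge1$, then $\mathsf R_2\ge c\min\{1,\kappa/K\}$. If in addition $\ell=O(\log K)$, then $\mathsf R_2$ is bounded away from zero if and only if $\kappa=\Omega(K)$.

*Proof.* By Fano's inequality, $H(T\mid Y,g)=o(n)$ along a reliable sequence of codes of bounded rate. Revealing all sensors but one gives $\mathsf R_q\le\ell$.

If $j_1=0$, then $K\le7\kappa$, and the first bound follows from $\mathsf R_q\le\ell$. Otherwise $j_1\ge K/(2(J+1))$, and by (3) some $j\le j_1$ has $\Delta_j\le5n\ell/j_1$. Revealing the sensors outside $B$ shows that $H(T_B\mid Y_B,g)\le H(T\mid Y,g)$. Lemma 5 with $v=1$ then gives

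$$m\log q\le o(n)+20(J+1)^2n\ell/K,$$

which is the first bound.

For the second bound, use singleton groups in Proposition 1, with $\Theta_{\{k\}}=S_k$ and $\bar\Theta_{\{k\}}=T-S_k$. This is allowed because $m\log q\le2n\ell$ for large $n$. We have

$$m\log q\le I(S_k;V_k)+I(S_k;Y\mid T-S_k,V,g)+H(T\mid Y,g).$$

Average over $k$ and use (1).

The lower bound is proved in Appendix C. ∎

**Remark 2.** For fixed $\kappa$ and $p$, time division already achieves a rate of order $(\log K)/K$. Thus, at any fixed channel accuracy, digital AirComp gains at most a constant factor over a traditional MAC system.

**Remark 3.** The lower bound in Theorem 2 and the first upper bound in Theorem 3 also hold when $g_{k,t}$ is constant over common coherence blocks of any length. In Appendix B, it suffices to take the coefficients constant on those blocks.

## V. Ergodic Performance of AirComp

Let the estimates $\hat h_k$ be i.i.d. $\mathcal{CN}(0,1-\epsilon)$. Each true coefficient is then standard Rayleigh, as in [1]. Following [1], define the average computation MSE as $\mathsf{ACM}=\mathsf E[\mathsf{MSE}^\star]/K$. Put

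$$f(\epsilon,L)=z\,e^z\int_z^\infty\frac{e^{-y}}y\,dy,\qquad z=\frac\epsilon{(1-\epsilon)L}.$$

For fixed $L$ and $\epsilon\to0$, this is asymptotic to $(\epsilon/L)\log(1/\epsilon)$.

**Corollary 1.** Fix $L$, $P$ and $\epsilon_0<1$, and let $\epsilon\le\epsilon_0$ depend on $K$.

1. If $\epsilon\ge K^{-1/2}$, then $\mathsf{ACM}=(1+o(1))f(\epsilon,L)$.
2. If $\mathsf{ACM}=O(1/\sqrt K)$, then $\epsilon=O\big(1/(\sqrt K\log K)\big)$.

*Proof.* Direct integration gives $\mathsf E\,\mathsf F=Kf$. For $\epsilon\ge K^{-0.9}$, we have $\mathsf E\,\ell^{65}=O(\log^{65}K)=o(Kf)$. So Theorem 1 gives $\mathsf{ACM}\ge(1-o(1))f$ in this range, which implies 2). For $\epsilon\ge K^{-1/2}$, the excess in the upper bound is at most $1/(\epsilon P)=o(Kf)$, which gives 1). ∎

A policy is called computation-effective in [1] if its average computation MSE vanishes. For fixed $\epsilon>0$, no code has this property. On the other hand, Lemma 2 reaches the limit $f$ whenever $KP\to\infty$, so the optimum can be attained with vanishing power per sensor.

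## VI. Numerical Results

The table evaluates $f(\epsilon,L)$, the smallest large-$K$ average computation MSE of any code. Sending nothing gives the value $1$.

| $\epsilon$ | $L=1$ | $L=4$ |
|---|---|---|
| $10^{-1}$ | 0.215 | 0.0866 |
| $10^{-2}$ | 0.0411 | 0.0137 |
| $10^{-3}$ | 0.00634 | 0.00193 |

These are limiting values. The remainder in Theorem 1 has not been optimized and is too large to certify them at practical network sizes.

## VII. Concluding Remarks

In a large AirComp system, the accuracy of the sensors' channel knowledge sets the computation error, and uncoded linear transmission is asymptotically optimal among all codes. Several questions remain open:

- the exact constant for polynomially large $L$;
- the logarithmic gap in Theorem 3 for intermediate $\kappa$;
- systems with feedback, several receive antennas, or estimates that vary within a codeword.

## Appendix A: Proof of Lemma 4

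We have $H(N\mid V,\Sigma,g)=n\log(\pi e)+I$, where $I=I(\Xi;N\mid V,\Sigma,g)$. So we must bound $I$ from below.

Concavity and the power constraint give

$$\frac1n\sum_t\log s_t\le\ell,\qquad\frac1n\sum_t\log^2s_t\le\ell^2.\tag{4}$$

The lemma is therefore trivial for bounded $K$. We may assume that $\delta\triangleq K^{-1/16}\le1/14$.

Let $\Xi'$ be a conditionally independent copy of $\Xi$ given $(V,\Sigma,g,N)$. Define $x_t'$ from $(\Xi',V)$ as $x_t$ was defined from $(\Xi,V)$.

*Step 1: The norms concentrate.* Let $M=K^{1/4}$, and call $x_{k,t}$ large if $|x_{k,t}|^2>s_t/M$. Let $b_t$ be the expected total energy of the large entries of $x_t$. The entries are independent over $k$, so the energy of the other entries has variance at most $s_t^2/M$. Hence

$$\mathsf E\big|1+\|x_t\|^2-s_t\big|\le s_t/\sqrt M+2b_t.$$

Let $\xi_{k,t}$ be a Gaussian integer nearest to $x_{k,t}\sqrt{M/s_t}$. Then $\sum_k\mathsf E|\xi_{k,t}|^2\le4M$. Comparing with the distribution on $\mathbb Z[i]$ proportional to $K^{-|z|^2}$ gives

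$$H(\xi)\le n(4M\log K+8).$$

The estimate $\xi_{k,t}\sqrt{s_t/M}$ has squared error at most $\min\{|x_{k,t}|^2,s_t/(2M)\}$. It therefore removes at least half the energy of each large entry, so

$$\mathsf E\|\mathsf E[x_t\mid V,\xi]\|^2\ge b_t/2.$$

Applying (2) to $\xi$ gives $\sum_tb_t/s_t\le Cn\ell K^{-1/4}$. Thus

$$\frac1n\sum_t\frac{\mathsf E|1+\|x_t\|^2-s_t|}{s_t}\le C\ell K^{-1/8}.\tag{5}$$

The same bound holds for $x_t'$.

*Step 2: The copies are nearly orthogonal.* Let $\zeta_t\in\{\pm1\}$ be the sign of $\mathrm{Re}\langle x_t,x_t'\rangle$. By data processing and (4),

$$I(\Xi;\Xi',\zeta\mid V)\le I(\Xi;\Sigma\mid V)+I+n\log2\le10n\ell.$$

Both $x_t'$ and $\zeta_t$ are functions of $(V,\Xi',\zeta)$. The Cauchy–Schwarz inequality and (2) give

$$\sum_t\frac{\mathsf E|\mathrm{Re}\langle x_t,x_t'\rangle|}{s_t}=\sum_t\frac{\mathsf E\big[\zeta_t\,\mathrm{Re}\langle\mathsf E[x_t\mid V,\Xi',\zeta],x_t'\rangle\big]}{s_t}\le Cn\sqrt\ell\,K^{-1/4}.\tag{6}$$

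Let $\mathcal G_t$ be the event that the three quantities

$$\big|1+\|x_t\|^2-s_t\big|,\qquad\big|1+\|x_t'\|^2-s_t\big|,\qquad|\mathrm{Re}\langle x_t,x_t'\rangle|$$

are all at most $\delta s_t$. Put $\pi_t=\Pr(\mathcal G_t^c)$. By (5), (6) and Markov's inequality,

$$\frac1n\sum_t\pi_t\le C\ell K^{-1/16}.\tag{7}$$

*Step 3: Information bound.* By the construction of $\Xi'$,

$$I=I(\Xi';g,N\mid V,\Sigma)=I(\Xi';g,N,\Xi\mid V,\Sigma)\ge I(\Xi';g,N\mid\Xi,V,\Sigma).$$

Given $(\Xi,V,\Sigma)$, the pairs $(g_t,N_t)$ are independent over $t$, where $g_t=(g_{k,t})_k$. Let $\mathsf E_0$ denote expectation under this law, with $x_t$ and $x_t'$ held fixed. Define

$$\phi_t=\mathbf 1_{\mathcal G_t}\Big(\log s_t+\frac{|N_t|^2}{s_t}-|N_t-g_t^{\mathsf T}x_t'|^2\Big).$$

The Donsker–Varadhan inequality states that $D(P\|Q)\ge\mathsf E_P\phi-\log\mathsf E_Qe^\phi$. Applied conditionally, it gives

$$I\ge\sum_t\big(\mathsf E\phi_t-\mathsf E\log\mathsf E_0e^{\phi_t}\big).\tag{8}$$

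Under the true law, $N_t-g_t^{\mathsf T}x_t'$ is $\mathcal{CN}(0,1)$. Also, $|N_t|^2/(1+\|x_t\|^2)$ is standard exponential, so its expectation over $\mathcal G_t^c$ is at most $\sqrt{2\pi_t}$. Therefore

$$\mathsf E\phi_t\ge(1-\pi_t)\log s_t-\delta-\sqrt{2\pi_t}.$$

It remains to bound $\mathsf E_0e^{\phi_t}$. Let $\Gamma$ be the identity plus the $2\times2$ Gram matrix of $x_t$ and $x_t'$. On $\mathcal G_t$, the quantity $\mathsf E_0e^{\phi_t}$ is the integral over $y\in\mathbb C$ of the $\mathcal{CN}(0,\Gamma)$ density at $(y,y)$, divided by the $\mathcal{CN}(0,s_t)$ density at $y$. This Gaussian integral is

$$\mathsf E_0e^{\phi_t}=\frac{s_t^2}{s_t(2+\|x_t-x_t'\|^2)-\det\Gamma}\le\frac1{2-4\delta-(1+\delta)^2}\le\frac1{1-7\delta}.$$

Off $\mathcal G_t$, it equals one.

Substitute these bounds into (8). By the Cauchy–Schwarz inequality, (4) and (7),

$$I\ge\sum_t\log s_t-Cn\ell^2K^{-1/32}.\qquad∎$$

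## Appendix B: Proof of Lemma 5

Fix disjoint sets $B_1,\dots,B_{J+1}$ of size $j$ with union $B$, and fix a sensor $k\notin B$. Put

$$\Delta=\sum_i\big[G(B_i\cup\{k\})-G(B_i)\big].$$

All entropies and informations below are conditioned on $g_B$.

*Step 1: The phase of the error does not matter.* For a deterministic $y\in\mathbb C^n$, let

$$\psi_i(y)=I\big(\Xi_k;\ U_{B_i}+(S_k,\mu_kX_k,yX_k)\big).$$

Adding independent noise cannot decrease entropy. Hence

$$\mathsf E\psi_i(g_k)\le G(B_i\cup\{k\})-G(B_i).$$

Rotating the third component at time $t$ by a fixed phase preserves the joint law of the errors and noises of $B_i$. So $\psi_i(y)$ depends only on the moduli $|y_t|$.

*Step 2: Choosing the phases.* Let $a\in\{J,J+1\}$. We construct random vectors $y^1,\dots,y^a$, independent of the system, such that each has the same law of moduli as $g_k$ and

$$\sum_{i\le a}y_t^i=\big(J+\tfrac12-a\big)\mu_k\quad\text{for every }t.\tag{9}$$

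Split the indices into two classes, each of size at least $J/2\ge2$. Let the $\omega_t$ be i.i.d. uniform on $(0,1)$. Give the first class squared modulus $-\log\omega_t$ and the second class squared modulus $-\log(1-\omega_t)$. One of these is at least $\log2$.

The sums of $d\ge2$ complex numbers of modulus $\rho$ fill the disc of radius $d\rho$. Since $(J/2)\sqrt{\log2}\ge|\mu_k|/2$, the class with the larger modulus can produce the right side of (9). The other class can sum to zero.

*Step 3: Two meanings.* Add $(S_k,\mu_kX_k,y^iX_k)$ to $U_{B_i}$ for each $i\le a$. Given $\Xi_k$ and the $y^i$, the resulting $J+1$ vectors are independent. By (9), they determine

$$(T_B+aS_k,\ Y_B+\alpha X_k),\qquad\alpha=(J+\tfrac12)\mu_k.$$

Note that $\alpha$ is the same for both values of $a$. Data processing and Step 1 give

$$H(T_B+aS_k,\,Y_B+\alpha X_k)-H(T_B,Y_B)\le\Delta.$$

For independent $W$, $U$ and $U'$, the submodularity inequality [13] states that

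$$H(W+U+U')+H(W)\le H(W+U)+H(W+U').$$

Let $(S,X)$ be the sum of $v$ independent copies of $\Xi_k$, and put $O=Y_B+\alpha X$. Repeated use of this inequality gives

$$H(T_B+aS,\,O)\le H(T_B,Y_B)+v\Delta,\qquad a\in\{J,J+1\}.$$

The map $(T_B,S)\mapsto(T_B+JS,\,T_B+(J+1)S)$ has determinant one, so it preserves entropy in both tasks. Therefore

$$\begin{aligned}2H(T_B,Y_B)+2v\Delta&\ge H(T_B+JS,O)+H(T_B+(J+1)S,O)\\&\ge H(T_B,S,O)+H(O)\\&\ge H(S)+H(T_B,Y_B)+H(Y_B).\end{aligned}$$

The last step follows by conditioning on $(S,X)$. Thus

$$H(S)\le H(T_B\mid Y_B)+2v\Delta.$$

Finally, average over uniformly random choices of $B_1,\dots,B_{J+1}$ and $k$. Then $\mathsf E\Delta=(J+1)\Delta_j$. ∎

## Appendix C: Lower Bound in Theorem 3

If $1\le\kappa<16$, time division achieves $\frac1K\mathsf E\log(1+Kp|\mu_1+g_{1,1}|^2)\ge c/K$.

Otherwise let $w=\min\{K,\lfloor\kappa/16\rfloor\}$. Form $u=\lceil K/w\rceil$ groups of at most $w$ sensors, and serve them in turn. The sensors use a common binary linear code, and each adds an independent uniform dither known to the receiver. An active sensor with dithered bit $b_k\in\{0,1\}$ sends $\sqrt{up}\,b_k\bar\mu_k/|\mu_k|$.

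After division by $\sqrt{u\kappa p}$, the output is $\sum_kb_k$ plus a conditionally Gaussian error. Its variance is at most

$$\frac w\kappa+\frac1{u\kappa p}\le\frac{2w}\kappa\le\frac18.$$

Rounding the real part therefore recovers the parity with error probability below $0.05$. Because of the dithers, the parity errors are i.i.d. and independent of the messages.

Linear codes achieve the capacity of this binary symmetric channel, which exceeds $0.49$ nats. Some fixed choice of dithers performs at least as well as the average. The receiver decodes each group's sum and adds the results. Hence

$$\mathsf R_2\ge0.49/u\ge c\min\{1,\kappa/K\}.\qquad∎$$
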